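\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\T}{\mathcal T_g}
\newcommand{\M}{\mathcal M_g}
\newcommand{\Sp}{\mathrm S}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{Critical points of the spine systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spine of a closed hyperbolic surface $X$ is a graph whose complement is a disc. Martelli, Novaga, Pluda and Riolo called the least length of a spine the spine systole $\Sp(X)$, and showed that its global minima on moduli space are the surfaces containing a disc of the largest possible radius. We go further in two directions. First, we show that $\Sp$ has no other local minima, in any genus. Second, we show that $\Sp$ is a topological Morse function and characterise its critical points and their indices. The systole of a critical surface is bounded below independently of the genus. In particular, each moduli space contains only finitely many critical points.
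\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$ and moduli space $\M$. A \textbf{spine} is an embedded finite graph $\Gamma\subset\Sigma$ such that $\Sigma\setminus\Gamma$ is an open disc. This disc lifts to a fundamental domain in the universal cover, with perimeter twice the length of $\Gamma$. Finding a shortest spine is thus the two-dimensional version of Choe's problem on fundamental domains of least boundary area \cite{Cho89}.

In \cite{MNPR17}, Martelli, Novaga, Pluda and Riolo proved that shortest spines exist. They defined the \textbf{spine systole} $\Sp(X)$ of a hyperbolic surface $X$ as the length of a shortest spine, and showed that $\Sp:\M\to\R$ is continuous and proper. They also identified its global minima. These are Bavard's \textbf{extremal surfaces} \cite{Bav96}, which contain an embedded open disc of the largest radius possible in genus $g$.

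This leaves open whether $\Sp$ has further \textit{local} minima. The classical systole, the length of a shortest closed geodesic, suggests that it might: it has local maxima which are not global \cite{Sch93}, and their number can grow faster than exponentially with the genus \cite{FR22}. Our first result shows that the spine systole behaves differently.

\begin{restatable}{theorem}{thmminima}\label{thm: minima}
A hyperbolic surface $X$ of genus $g\geq2$ is a local minimum of $\Sp$ if and only if it is extremal. If $X$ is not extremal, there are a smooth path $X_t$ in $\T$ with $X_0=X$ and a constant $b>0$ such that $\Sp(X_t)\leq\Sp(X)-bt$ for small $t\geq0$.
\end{restatable}

So every local minimum is global. Since $\Sp$ is proper, this has the following consequence.

\begin{restatable}{corollary}{corpath}\label{cor: path}
Every $X\in\M$ can be joined to an extremal surface by a path along which $\Sp\leq\Sp(X)$.
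\end{restatable}

What about the other critical points? A surface may have several shortest spines, so $\Sp$ need not be differentiable, and the appropriate notion is that of a topological Morse function (see Definition \ref{def: morse}). We will see that each shortest spine $\Gamma$ of $X$ persists on nearby surfaces as a geodesic graph with angles $2\pi/3$, whose length $L_\Gamma$ is a smooth function near $X\in\T$. Let $\Sh(X)$ be the finite set of shortest spines of $X$. We call $X$ \textbf{eutactic} if
\[
\sum_{\Gamma\in\Sh(X)}\lambda_\Gamma\diff L_\Gamma=0\quad\text{at $X$, for some numbers }\lambda_\Gamma>0.
\]

\begin{restatable}{theorem}{thmmorse}\label{thm: morse}
The spine systole is a topological Morse function on $\T$. Its critical points are the eutactic surfaces. The index of a critical point $X$ is the dimension of the span of the differentials $\diff L_\Gamma$ at $X$, for $\Gamma\in\Sh(X)$.
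\end{restatable}

Because $\Sp$ tends to infinity as the surface degenerates, critical points could in principle escape to infinity in $\M$. We rule this out uniformly in the genus. The constant below is not optimised.

\begin{restatable}{theorem}{thmthick}\label{thm: thick}
If $X$ is a critical point of $\Sp$, then every closed geodesic of $X$ is longer than $10^{-4}$. For each $g$, there are only finitely many critical surfaces in $\M$.
\end{restatable}

Morse theory now relates shortest spines to the topology of moduli space. We write $\Aut(X)$ for the group of orientation preserving isometries of $X$, and $B_{2g}$ for the Bernoulli number.

\begin{restatable}{corollary}{cormass}\label{cor: mass}
For every $g\geq2$,
\[
\sum_{X\in\M\ \mathrm{critical}}\frac{(-1)^{\ind(X)}}{|\Aut(X)|}=\frac{B_{2g}}{4g(g-1)}.
\]
Moreover, $\Sp$ has a critical point of index $4g-5$. Such a surface has at least $4g-4$ shortest spines.
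\end{restatable}

\subsection{Unresolved questions}
We do not know whether $\Sp$ has local maxima, that is, critical points of index $6g-6$. We also have no explicit list of the critical points of positive index, even in genus two, where the sum in Corollary \ref{cor: mass} equals $-1/240$.

\subsection{Examples}
The following examples are not used in the proofs.

\subsubsection{Regular polygons}
Take the regular hyperbolic $(12g-6)$-gon with angles $2\pi/3$. Pair its sides so that the quotient is orientable and the corners are identified in threes. The result is an extremal surface, and every extremal surface arises in this way \cite{Bav96}. The pairings are counted in \cite{BV02}. By Theorem \ref{thm: minima}, the value of $\Sp$ at any local minimum is
\[
(12g-6)\operatorname{arccosh}\left(\frac2{\sqrt3}\cos\frac{\pi}{12g-6}\right).
\]

\subsubsection{Hurwitz surfaces}
If $X/\Aut(X)$ is a sphere with three cone points, then $\Aut(X)$ fixes no non-zero cotangent vector at $X$. The sum of the $\diff L_\Gamma$ over $\Sh(X)$ is invariant, so $X$ is critical. This applies to Hurwitz surfaces. On the other hand, an extremal surface of genus $g\geq4$ has a unique extremal disc \cite{GG99}, and hence a cyclic automorphism group. Hurwitz surfaces of genus at least four are therefore critical points of positive index.

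\subsection{Comparison with the literature and main ideas}
Akrout \cite{Akr03} proved that the classical systole is a topological Morse function. He combined a general theorem on minima of convex functions with Wolpert's convexity of geodesic length functions \cite{Wlp87}. The closest analogue of Theorem \ref{thm: minima} is due to DeBlois \cite{DeB15} and Gendulphe \cite{Gen15}, who showed that local maxima of the maximal injectivity radius are global.

To prove Theorem \ref{thm: morse} we use Akrout's general theorem, and we must supply two ingredients. The first is convexity for the length of a graph whose junctions are free to move. Wolf computed the Hessian of the length of a closed geodesic \cite{Wlf12}, and Kajigaya and Tanaka proved convexity for the Dirichlet energy of a weighted graph \cite{KT21}. Convexity of the energy does not formally imply convexity of the length. We describe nearby metrics by Codazzi tensors, as in \cite{Lab92,BS16}. The second variation along each edge is then a positive expression plus a total derivative, and the total derivatives cancel at the junctions. The second ingredient is that shortest spines do not degenerate as the metric varies. We obtain this by taking limits of their fundamental polygons.

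For Theorem \ref{thm: minima}, we express the gradient of $L_\Gamma$ through a potential generated by $\Gamma$. If the gradient vanishes, the potential is piecewise linear in the hyperboloid model. This is a hyperbolic form of Maxwell's correspondence between stresses and polyhedral lifts. A closely related description of the metrics minimising the energy of a weighted graph is due to Lam \cite{Lam24}. A spine has only one face, so all the linear pieces have the same Lorentzian norm. This forces the polygon to be regular.

Theorem \ref{thm: thick} uses that the spines are shortest, and not merely stationary. Comparison arguments show that a shortest spine crosses a thin collar almost radially. Pinching the collar then lengthens all shortest spines at once.

\subsection{Outline}
Section \ref{sec: prelim} fixes notation and states the results we quote. Section \ref{sec: length} treats the Hessian and the gradient of $L_\Gamma$. Section \ref{sec: compactness} shows that $\Sp$ is locally the minimum of these functions, and Section \ref{sec: thin} deals with thin surfaces. The results above are deduced in Section \ref{sec: proofs}. The appendix contains two standard topological lemmas.

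\section{Preliminaries}\label{sec: prelim}
\subsection{Basic notation}
Throughout, $m=\langle\cdot,\cdot\rangle$ is a hyperbolic metric on $\Sigma$ representing $X\in\T$. Its Levi-Civita connection is $\nabla$, and $\Delta=\operatorname{tr}\nabla^2$. We use $m$ to identify symmetric $2$-tensors with self-adjoint endomorphisms. The operator $2-\Delta$ is invertible, and its Green's function is positive with a logarithmic singularity on the diagonal.

The length of a graph $\Gamma$ is $|\Gamma|$. Along an edge, $T$ is the unit tangent, $s$ is arclength, a prime denotes the covariant derivative in $s$, and $V^\perp$ is the component of a vector $V$ normal to $T$.

\subsection{Relevant theory of spines}\label{subsec: spines}
A spine is \textbf{minimal} if it consists of geodesic arcs meeting in threes at angles $2\pi/3$. The three unit tangents leaving a vertex then sum to zero. Consequently, for any assignment of a vector $Y(p)\in T_p\Sigma$ to each vertex $p$,
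\begin{equation}\label{eq: balance}
\sum_{\text{edges }e}\Big[\langle Y,T\rangle\Big]_{\text{start of }e}^{\text{end of }e}=0.
\end{equation}

\begin{theorem}[{\cite[Section 1]{MNPR17}}]\label{thm: MNPR}
Every closed hyperbolic surface has a shortest spine. Shortest spines are minimal, and each surface has finitely many of them. The function $\Sp:\M\to\R$ is continuous and proper, and its global minima are exactly the extremal surfaces.
\end{theorem}

By Euler's formula, a minimal spine has $4g-2$ vertices and $6g-3$ edges. Cutting along it gives a hyperbolic disc with piecewise geodesic boundary and angles less than $\pi$. This disc develops onto a convex polygon $P\subset\Hyp$, which we call the \textbf{polygon of $\Gamma$}. It has $12g-6$ sides, angles $2\pi/3$ and area $4\pi(g-1)$.

Bavard \cite{Bav96} showed that the largest radius $R$ of an embedded disc in genus $g$ satisfies
\[
\cosh R=\frac1{2\sin(\pi/(12g-6))}.
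\]
This is the inradius of the regular $(12g-6)$-gon with angles $2\pi/3$. So if $P$ is regular, then $X$ is extremal.

\subsection{A chart on Teichm\"uller space}\label{subsec: chart}
Let $Q$ be the space of trace-free and divergence-free symmetric $2$-tensors on $(\Sigma,m)$. These are the real parts of holomorphic quadratic differentials, and $Q$ is the tangent space to $\T$ at $X$ \cite{Tro92}. Every $A\in Q$ satisfies the \textbf{Codazzi equation}
\begin{equation}\label{eq: codazzi}
(\nabla_YA)Z=(\nabla_ZA)Y.
\end{equation}

For small $A\in Q$, put $B=I+A$ and $\widehat m_A=\langle B\,\cdot,B\,\cdot\rangle$. The connection $B^{-1}\circ\nabla\circ B$ preserves $\widehat m_A$, and it is torsion-free by \eqref{eq: codazzi}. Hence $\widehat m_A$ has curvature $-1/\det B$, where $\det B=1-|A|^2/2$. The hyperbolic metric conformal to $\widehat m_A$ is
\[
m_A=e^{2w_A}\widehat m_A,\qquad\text{where}\qquad\Delta_{\widehat m_A}w_A=e^{2w_A}-\frac1{1-|A|^2/2}.
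\]
By the implicit function theorem, $w_A$ depends smoothly on $A$ in every $C^k$ norm. Expanding the equation at $A=0$ gives
\begin{equation}\label{eq: conformal factor}
w_{tA}=t^2v_A+O(t^3),\qquad(2-\Delta)v_A=\tfrac12|A|^2.
\end{equation}
In particular, $v_A>0$ everywhere when $A\neq0$. The derivative of $A\mapsto m_A$ at the origin is $A\mapsto2A$. Therefore $A\mapsto[m_A]$ is a chart on $\T$ centred at $X$, and we write $\Sp(A)$ for $\Sp([m_A])$.

\subsection{Relevant Morse theory}
\begin{definition}[\cite{Mor59}]\label{def: morse}
Let $f$ be a continuous function on a $d$-manifold. A point is \textbf{regular} if $f$ is one of the coordinates of a topological chart around it, and \textbf{critical} otherwise. We call $f$ a \textbf{topological Morse function} if each critical point $p$ is the centre of a topological chart $(x,y)\in\R^j\times\R^{d-j}$ in which $f=f(p)-|x|^2+|y|^2$. The integer $j$ is the \textbf{index} of $p$.
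\end{definition}

We use Akrout's theorem in the following local form.

\begin{theorem}[\cite{Akr03}]\label{thm: akrout}
Let $f_1,\dots,f_k$ be positive smooth functions on an open subset of $\R^d$, with positive definite Hessians. Then $f=\min_if_i$ is a topological Morse function. Let $J(p)=\{i:f_i(p)=f(p)\}$. The point $p$ is critical if and only if $\sum_{i\in J(p)}\lambda_i\diff f_i(p)=0$ for some $\lambda_i>0$. In that case its index is the dimension of the span of $\{\diff f_i(p):i\in J(p)\}$.
\end{theorem}

\section{The length of a minimal spine}\label{sec: length}
In this section $\Gamma$ is a minimal spine of $(\Sigma,m)$, not necessarily a shortest one.

\subsection{Second variation and convexity}
Let $\xi=(\xi_p)$ assign a tangent vector to each vertex of $\Gamma$. For small $(A,\xi)$, move each vertex $p$ to $\exp_p(\xi_p)$, using the exponential map of $m$. Then replace each edge by the $m_A$-geodesic in the corresponding homotopy class. Call the resulting graph $\Gamma(A,\xi)$, and let $F(A,\xi)$ be its $m_A$-length.

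Hyperbolic metrics have no conjugate points, so the edges and the function $F$ depend smoothly on $(A,\xi)$. The edges of $\Gamma$ leave each vertex in distinct directions. For small $(A,\xi)$, the graph $\Gamma(A,\xi)$ is therefore embedded and isotopic to $\Gamma$, and so it is a spine.

\begin{proposition}\label{prop: hessian}
The differential of $F$ at the origin is
\begin{equation}\label{eq: first variation}
(A,\xi)\mapsto\int_\Gamma\langle AT,T\rangle\diff s,
\end{equation}
and its Hessian at the origin is positive definite.
\end{proposition}
\begin{proof}
Fix $(A,\xi)$. Let $\gamma:[0,l]\to\Sigma$ be an edge of $\Gamma$ with unit speed. Let $\gamma_t:[0,l]\to\Sigma$ be the corresponding edge of $\Gamma(tA,t\xi)$, with constant $m_{tA}$-speed. Its length is
\[
\int_0^le^{w_{tA}(\gamma_t)}|Z_t|\diff s,\qquad\text{where }Z_t=(I+tA)\partial_s\gamma_t.
\]
Set $V=\partial_t\gamma_t$ and $W=\nabla_t\partial_t\gamma_t$ at $t=0$. At an endpoint $p$ we have $V=\xi_p$ and $W=0$.

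\textit{Step 1:} We compute the first derivative. At $t=0$ we have $Z_0=T$ and $\nabla_tZ_t=V'+AT$. By \eqref{eq: conformal factor}, the derivative of the integrand is $\langle V,T\rangle'+\langle AT,T\rangle$. After summing over the edges, the first term disappears by \eqref{eq: balance}. This gives \eqref{eq: first variation}.

\textit{Step 2:} We compute the second derivative. Let $\mathcal R$ be the curvature tensor of $m$. At $t=0$,
\[
\nabla_t\nabla_tZ_t=W'+\mathcal R(V,T)V+2(\nabla_VA)T+2AV'.
\]
By \eqref{eq: codazzi}, the last two terms add up to $2(AV)'$. Since $m$ has curvature $-1$, we have $\langle\mathcal R(V,T)V,T\rangle=|V^\perp|^2$. Hence, at $t=0$,
\begin{align*}
\partial_t^2|Z_t|&=|(\nabla_tZ_t)^\perp|^2+\langle\nabla_t\nabla_tZ_t,T\rangle\\
&=|(V'+AT)^\perp|^2+|V^\perp|^2+\langle W+2AV,T\rangle'.
\end{align*}
At a vertex $p$, the vector $W+2AV$ equals $2A\xi_p$ for all three edges. So the last term again disappears by \eqref{eq: balance}. The conformal factor contributes $2v_A$, and we obtain
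\begin{equation}\label{eq: second variation}
\frac{\diff^2}{\diff t^2}\Big|_{t=0}F(tA,t\xi)=\int_\Gamma\Big(|(V'+AT)^\perp|^2+|V^\perp|^2+2v_A\Big)\diff s.
\end{equation}

\textit{Step 3:} We check definiteness. If $A\neq0$, then $v_A>0$ and \eqref{eq: second variation} is positive. If $A=0$ and \eqref{eq: second variation} vanishes, then $V^\perp=0$ on every edge. Each $\xi_p$ is then tangent to all three edges at $p$, so $\xi=0$.
\end{proof}

Choose a product $U\times\Omega$ of balls around the origin on which $F$ has positive definite Hessian and $\Gamma(A,\xi)$ is a spine. We have $\partial_\xi F(0,0)=0$. After shrinking $U$, the implicit function theorem gives a smooth map $\xi:U\to\Omega$ with $\xi(0)=0$ and $\partial_\xi F(A,\xi(A))=0$. This equation says that $\Gamma(A,\xi(A))$ is a minimal spine for $m_A$. We define
\begin{equation}\label{eq: L}
L_\Gamma(A):=F(A,\xi(A))=\min_{\xi\in\Omega}F(A,\xi),
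\end{equation}
where the second equality holds by convexity.

\begin{corollary}\label{cor: convex}
The function $L_\Gamma$ is smooth and has positive definite Hessian on $U$. Its differential at the origin is $A\mapsto\int_\Gamma\langle AT,T\rangle\diff s$.
\end{corollary}
\begin{proof}
Since $\partial_\xi F$ vanishes along the graph of the map $\xi$, the differential and the Hessian of $L_\Gamma$ are those of $F$ restricted to the tangent spaces of this graph.
\end{proof}

\subsection{The gradient and its zeros}
Let $\mu$ be the length measure on $\Gamma$. The \textbf{potential} of $\Gamma$ is the solution $u$ of
\begin{equation}\label{eq: potential}
(2-\Delta)u=\mu.
\end{equation}
It is the integral of the Green's function along $\Gamma$, so it is continuous and positive. Define the tensor-valued distribution
\begin{equation}\label{eq: gradient}
\psi_\Gamma:=(T\otimes T)\mu+(\Delta u-u)m-\nabla^2u.
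\end{equation}

\begin{proposition}\label{prop: gradient}
The tensor $\psi_\Gamma$ belongs to $Q$, and at the origin $\diff L_\Gamma(A)=\int_\Sigma\langle\psi_\Gamma,A\rangle$ for all $A\in Q$.
\end{proposition}
\begin{proof}
The trace of $\psi_\Gamma$ is $\mu+\Delta u-2u=0$. For a smooth vector field $Y$, \eqref{eq: balance} gives $\int_\Gamma\langle\nabla_TY,T\rangle\diff s=0$, so $(T\otimes T)\mu$ is divergence-free. In curvature $-1$ we have $\operatorname{div}\nabla^2u=\diff(\Delta u-u)$, so the rest of \eqref{eq: gradient} is divergence-free too. By Weyl's lemma, $\psi_\Gamma$ is smooth and lies in $Q$.

Now pair \eqref{eq: gradient} with $A\in Q$. The second term vanishes because $A$ is trace-free, and the third because $A$ is divergence-free. The first is $\diff L_\Gamma(A)$ by Corollary \ref{cor: convex}.
\end{proof}

\begin{proposition}\label{prop: regular}
If $\psi_\Gamma=0$, then the polygon of $\Gamma$ is regular and $X$ is extremal.
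\end{proposition}
\begin{proof}
We use the hyperboloid model $\Hyp\subset\R^{2,1}$ and also write $\langle\cdot,\cdot\rangle$ for the Lorentzian product. Lift $\Gamma$ and $u$ to $\Hyp$. The lifted spine cuts $\Hyp$ into copies of the polygon of $\Gamma$, which the deck group permutes transitively.

\textit{Step 1:} We show that $u$ is linear on each tile $P$. In the interior of $P$ we have $\Delta u=2u$, so the equation $\psi_\Gamma=0$ reads $\nabla^2u=um$. Consider the $\R^{2,1}$-valued function
\[
q_P(x)=u(x)x-\nabla u(x).
\]
Its derivative in a tangent direction $Y$ is
\[
\diff u(Y)x+uY-\big(\nabla_Y\nabla u+\langle Y,\nabla u\rangle x\big)=0.
\]
So $q_P$ is a constant vector. By continuity, on all of $P$ we have
\begin{equation}\label{eq: linear}
u(x)=-\langle q_P,x\rangle,\qquad\langle q_P,q_P\rangle=|\nabla u|^2-u^2,
\end{equation}
where derivatives on $\partial P$ are taken from inside $P$. As $u$ is invariant under the deck group, $q_{hP}=hq_P$ for every deck transformation $h$. Thus $\langle q_P,q_P\rangle$ is the same for all tiles.

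\textit{Step 2:} We compute the normal derivative of $u$. Let $P$ and $P'$ share a side, and let $\nu\in\R^{2,1}$ be its unit normal pointing out of $P$. The side spans the plane $\nu^\perp$. Since $u$ is continuous, $q_{P'}-q_P$ is a multiple of $\nu$. By \eqref{eq: potential}, the derivative $\partial_\nu u$ jumps by $-1$ from $P$ to $P'$. It follows that $q_{P'}=q_P+\nu$. These two vectors have the same Lorentzian norm, so $2\langle q_P,\nu\rangle+1=0$. In other words,
\[
\partial_\nu u=\tfrac12\quad\text{along every side of }P.
\]

\textit{Step 3:} We compare the sides. At a corner of $P$, the two outer normals satisfy $\langle\nu_1,\nu_2\rangle=1/2$. By step 2, at this corner
\[
\nabla u=\tfrac13(\nu_1+\nu_2),\qquad|\nabla u|^2=\tfrac13.
\]
By \eqref{eq: linear} and the positivity of $u$, it follows that $u$ takes the same value $u_0$ at all corners.

Parametrise the side with normal $\nu_1$ by $s\in[0,l]$, starting from this corner. There $\langle T,\nu_1\rangle=0$ and $\langle T,\nu_2\rangle=-\sqrt3/2$. Since $u''=u$ along the side,
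\[
u(s)=u_0\cosh s-\frac{\sinh s}{2\sqrt3}.
\]
The condition $u(l)=u_0$ gives $\tanh(l/2)=1/(2\sqrt3\,u_0)$. So all sides have the same length. All angles are $2\pi/3$, so $P$ is regular, and $X$ is extremal by Section \ref{subsec: spines}.
\end{proof}

\section{Compactness of shortest spines and the local form of the spine systole}\label{sec: compactness}
We now show that the shortest spines of surfaces near $X$ all come from shortest spines of $X$. The point is to exclude that edges collapse or overlap in the limit.

\begin{lemma}\label{lem: compactness}
Let $A_k\to0$ in $Q$, and let $\Gamma_k$ be a shortest spine for $m_{A_k}$. After passing to a subsequence, there are $\Gamma\in\Sh(X)$ and $\xi_k\to0$ such that $\Gamma_k=\Gamma(A_k,\xi_k)$.
\end{lemma}
\begin{proof}
Let $P_k\subset\Hyp$ be the polygon of $\Gamma_k$, placed with one corner at a fixed point. Let $\pi_k:\Hyp\to(\Sigma,m_{A_k})$ be the corresponding locally isometric covering, so that $\pi_k(\partial P_k)=\Gamma_k$. The perimeters $2\Sp(A_k)$ converge to $2\Sp(X)$.

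Passing to a subsequence, we may assume that the $12g-6$ corners converge and that the combinatorial side pairing does not depend on $k$. Each $\pi_k$ is determined by the image of one orthonormal frame. So we may also assume that $\pi_k$ converges, smoothly on compact sets, to a locally isometric covering $\pi:\Hyp\to(\Sigma,m)$. The polygons converge to the convex hull $P$ of the limiting corners. It satisfies $\pi(P)=\Sigma$ and has area $4\pi(g-1)$.

\textit{Step 1:} We show that $\Gamma:=\pi(\partial P)$ is a shortest spine. Since $P$ and $\Sigma$ have equal area, $\pi$ is injective on the interior of $P$. No boundary point can have the same image as an interior point, because nearby interior points would then violate injectivity. Thus $\Sigma\setminus\Gamma=\pi(\operatorname{int}P)$ is an open disc. As $\Gamma$ is a finite union of geodesic segments, it is a spine. Paired sides still have equal images in the limit, so $|\Gamma|\leq\lim_k\Sp(A_k)=\Sp(X)$.

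\textit{Step 2:} We show that nothing has degenerated. By Theorem \ref{thm: MNPR}, $\Gamma$ is minimal. Its polygon is $P$, which therefore has exactly $12g-6$ corners. Hence the limiting corners are distinct, and the sides of $P_k$ converge to the sides of $P$. Each edge of $\Gamma$ is the image of exactly two sides, so the side pairing of $P$ is that of $P_k$. The vertices and edges of $\Gamma_k$ thus correspond bijectively to those of $\Gamma$, and converge to them. Since the edges of $\Gamma_k$ are $m_{A_k}$-geodesics, the lemma follows.
\end{proof}

\begin{proposition}\label{prop: local form}
For all sufficiently small $A\in Q$,
\[
\Sp(A)=\min_{\Gamma\in\Sh(X)}L_\Gamma(A).
\]
\end{proposition}
\begin{proof}
Each $L_\Gamma(A)$ is the length of a spine, so the left side is at most the right side. Suppose the inequality is strict along a sequence $A_k\to0$. By Lemma \ref{lem: compactness} and \eqref{eq: L}, there is $\Gamma\in\Sh(X)$ with $\Sp(A_k)=F(A_k,\xi_k)\geq L_\Gamma(A_k)$ for infinitely many $k$. This is a contradiction.
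\end{proof}

\section{Shortest spines of thin surfaces}\label{sec: thin}
In this section we assume that a shortest closed geodesic $c$ of $X$ has length $\ell\leq10^{-4}$, and we put $a=\log(1/\ell)$. The geodesic $c$ is simple. By the collar lemma \cite[Chapter 4]{Bus92}, it has an embedded collar of half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))>a+1$. On this collar,
\[
m=\diff r^2+\cosh^2r\diff\theta^2,\qquad\theta\in\R/\ell\mathbb Z.
\]
We write $C_R=\{|r|<R\}$. Let $\Gamma$ be any shortest spine of $X$, with potential $u$. We begin with two estimates obtained by comparison.

\begin{lemma}\label{lem: radial}
For $0<R\leq a$ we have $\displaystyle\int_{\Gamma\cap C_R}(1-|r'|)\diff s\leq2\ell\cosh R$.
\end{lemma}
\begin{proof}
Let $K$ be the union of $\Gamma\setminus C_R$, the two circles of $\partial C_R$, and one radial segment joining them. A loop avoiding $K$ either avoids $\Gamma$ or lies in the slit annulus, so it is contractible. Lemma \ref{lem: contains spine} gives $|\Gamma|\leq|K|$, and hence
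\[
|\Gamma\cap C_R|\leq2R+2\ell\cosh R.
\]
Each circle $\{r=t\}$ is non-contractible and so meets $\Gamma$. The coarea formula gives $\int_{\Gamma\cap C_R}|r'|\diff s\geq2R$. Subtracting proves the lemma.
\end{proof}

\begin{lemma}\label{lem: potential}
We have $\displaystyle\int_{C_a}u\leq8/\ell$.
\end{lemma}
\begin{proof}
Set $\rho=\ell/3$. Every closed ball $D$ of radius $\rho$ is an embedded disc. Applying Lemma \ref{lem: contains spine} to $(\Gamma\setminus D)\cup\partial D$ gives $|\Gamma\cap D|\leq2\pi\sinh\rho$.

Let $M$ be the operator which averages over balls of radius $\rho$. It is self-adjoint, and on a hyperbolic surface it commutes with $\Delta$. Therefore
\[
(2-\Delta)Mu=M\mu\leq\frac{2\pi\sinh\rho}{2\pi(\cosh\rho-1)}=\coth\frac\ell6\leq\frac8\ell.
\]
The maximum principle gives $Mu\leq4/\ell$. Now $M\mathbf 1_{C_{a+\rho}}=1$ on $C_a$, and $C_{a+\rho}$ has area $2\ell\sinh(a+\rho)\leq e^\rho\leq2$. Since $u>0$,
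\[
\int_{C_a}u\leq\int_\Sigma u\,M\mathbf 1_{C_{a+\rho}}=\int_{C_{a+\rho}}Mu\leq\frac8\ell.\qedhere
\]
\end{proof}

We test the gradient against a cut-off version of the deformation which pinches $c$. Choose a smooth even function $\zeta:\R\to[0,1]$ supported in $[-a,a]$, with $\zeta=1$ on $[-(a-1),a-1]$ and $|\zeta_r|+|\zeta_{rr}|\leq10$. Define
\[
\chi(r)=\zeta(r)\sech^2r,\qquad\kappa=\chi(r)\,(2\diff r\otimes\diff r-m).
\]
Extended by zero, $\kappa$ is a smooth trace-free tensor on $\Sigma$. It does not depend on $\Gamma$.

\begin{proposition}\label{prop: pinching}
Every $\Gamma\in\Sh(X)$ satisfies $\int_\Sigma\langle\psi_\Gamma,\kappa\rangle>0$.
\end{proposition}
\begin{proof}
For a smooth function $f$ on the collar,
\[
\langle\nabla^2f,\kappa\rangle=\chi\,\big(f_{rr}-\tanh r\,f_r-\sech^2r\,f_{\theta\theta}\big).
\]
We integrate by parts against the area form $\cosh r\diff r\diff\theta$. As $\kappa$ is trace-free, \eqref{eq: gradient} gives
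\begin{equation}\label{eq: pairing}
\int_\Sigma\langle\psi_\Gamma,\kappa\rangle=\int_\Gamma\chi\,(2|r'|^2-1)\diff s-\int_\Sigma u\,\big(\chi_{rr}+3\tanh r\,\chi_r+2\chi\big).
\end{equation}

\textit{Step 1:} We bound the second integral. A computation gives
\[
\chi_{rr}+3\tanh r\,\chi_r+2\chi=\sech^2r\,(\zeta_{rr}-\tanh r\,\zeta_r).
\]
This is supported in $\{a-1\leq|r|\leq a\}$, where $\sech^2r\leq4e^2\ell^2\leq30\ell^2$. By Lemma \ref{lem: potential}, the second integral in \eqref{eq: pairing} has absolute value at most $300\ell^2\cdot8/\ell=2400\ell$.

\textit{Step 2:} We bound the first integral from below. For every real $x$ we have $2x^2-1\geq x-3(1-x)$, since the difference is $2(x-1)^2$. We apply this with $x=|r'|$. As $\Gamma$ meets every circle $\{r=t\}$,
\[
\int_\Gamma\chi|r'|\diff s\geq\int_\R\chi\diff r\geq2\tanh(a-1)>1.
\]
By Fubini's theorem and Lemma \ref{lem: radial},
\begin{align*}
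\int_{\Gamma\cap C_a}\sech^2r\,(1-|r'|)\diff s
&\leq\sech^2a\cdot2\ell\cosh a+\int_0^a2\sech^2R\tanh R\cdot2\ell\cosh R\diff R\\
&=2\ell\sech a+4\ell(1-\sech a)\leq4\ell.
\end{align*}
So the first integral in \eqref{eq: pairing} is at least $1-12\ell$.

Altogether, $\int_\Sigma\langle\psi_\Gamma,\kappa\rangle\geq1-2412\ell>0$.
\end{proof}

\section{Proof of main results}\label{sec: proofs}
We now assemble the previous sections, restating each result before its proof. The projection $\T\to\M$ is continuous and open, so it makes no difference on which space we consider local minima.

\thmminima*
\begin{proof}
Extremal surfaces are global minima by Theorem \ref{thm: MNPR}. Suppose $X$ is not extremal, and let $\Gamma\in\Sh(X)$. By Proposition \ref{prop: regular}, $\psi_\Gamma\neq0$. Let $X_t$ be the surface with coordinate $-t\psi_\Gamma$ in the chart of Section \ref{subsec: chart}. By Proposition \ref{prop: gradient},
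\[
\Sp(X_t)\leq L_\Gamma(-t\psi_\Gamma)=\Sp(X)-t\int_\Sigma|\psi_\Gamma|^2+O(t^2).
\]
We may take $b=\frac12\int_\Sigma|\psi_\Gamma|^2$.
\end{proof}

\corpath*
\begin{proof}
Assume $X$ is not extremal. Theorem \ref{thm: minima} joins $X$, within $\{\Sp\leq\Sp(X)\}$, to a surface $Y$ with $\Sp(Y)<\Sp(X)$. Let $O$ be the component of $\{\Sp<\Sp(X)\}\subset\M$ containing $Y$. It is open and path-connected. By properness, $O\cap\{\Sp\leq\Sp(Y)\}$ is compact, so $\Sp|_O$ attains its minimum. The minimiser is a local minimum of $\Sp$, and hence is extremal.
\end{proof}

\thmmorse*
\begin{proof}
Fix $X\in\T$ and work in the chart centred at $X$. By Proposition \ref{prop: local form} and Corollary \ref{cor: convex}, near the origin $\Sp$ is the minimum of the finitely many functions $L_\Gamma$, $\Gamma\in\Sh(X)$. These are positive and smooth, have positive definite Hessians, and all equal $\Sp(X)$ at the origin. Theorem \ref{thm: akrout} gives each of the assertions at $X$.
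\end{proof}

\thmthick*
\begin{proof}
Let $X$ be critical. By Theorem \ref{thm: morse} and Proposition \ref{prop: gradient}, $\sum_{\Gamma\in\Sh(X)}\lambda_\Gamma\psi_\Gamma=0$ for some $\lambda_\Gamma>0$. If $X$ had a closed geodesic of length at most $10^{-4}$, pairing this identity with $\kappa$ would contradict Proposition \ref{prop: pinching}.

By Mumford's compactness theorem \cite{Mum71}, there is therefore a compact subset of $\T$ whose image in $\M$ contains every critical surface. The critical set of a topological Morse function is closed and discrete, and here it is invariant under the mapping class group. Finiteness follows.
\end{proof}

\cormass*
\begin{proof}
Let $G$ be the subgroup of the mapping class group acting trivially on $H_1(\Sigma;\mathbb Z/3)$, and let $n$ be its index. Since $G$ is torsion-free, $N=\T/G$ is a manifold, and each $X\in\M$ has $n/|\Aut(X)|$ preimages in $N$. By Theorems \ref{thm: MNPR}, \ref{thm: morse} and \ref{thm: thick}, the function $\Sp:N\to\R$ satisfies the hypotheses of Lemma \ref{lem: morse relations}. The Harer--Zagier formula \cite{HZ86} says that $N$ has Euler characteristic $nB_{2g}/(4g(g-1))$. This gives the first assertion.

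Fullarton and Putman \cite{FP20} proved that $H^{4g-5}(N;\Q)\neq0$. By Lemma \ref{lem: morse relations}, there is a critical point of index $4g-5$. There the differentials $\diff L_\Gamma$ span a space of dimension $4g-5$ and satisfy a non-trivial linear relation. So there are at least $4g-4$ shortest spines.
\end{proof}

\appendix
\section{Two topological lemmas}
The first argument is taken from the proof of existence in \cite[Section 3]{MNPR17}.

\begin{lemma}\label{lem: contains spine}
An embedded finite graph $K\subset\Sigma$ meeting every non-contractible loop contains a spine.
\end{lemma}
\begin{proof}
Replace $K$ by a subgraph which is minimal for this property. Suppose a component $O$ of $\Sigma\setminus K$ is not a disc. It then contains a simple closed curve which is non-contractible in $O$. This curve avoids $K$, so it bounds a disc $D\subset\Sigma$, and $D$ must meet $K$. Any loop avoiding $K\setminus D$ can be pushed out of the interior of $D$, after which it avoids $K$. So $K\setminus D$ still meets every non-contractible loop, contradicting minimality.

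Thus all components of $\Sigma\setminus K$ are discs. If there were more than one, some edge would separate two different discs. Deleting its interior would merge them into one disc, again contradicting minimality.
\end{proof}

The second lemma gives the Morse relations of \cite{Mor59} for proper functions.

\begin{lemma}\label{lem: morse relations}
Let $f$ be a proper topological Morse function on a manifold $N$, bounded below and with finitely many critical points. Let $c_j$ be the number of critical points of index $j$, and let $b_j=\dim H_j(N;\Q)$. Then $b_j\leq c_j$ and $\sum_j(-1)^jb_j=\sum_j(-1)^jc_j$.
\end{lemma}
\begin{proof}
Write $N_t=\{f<t\}$. Call a homotopy of $N$ starting at the identity \textit{descending} if, at each time, it lowers $f$ at every point that it has moved. Compositions of descending homotopies are descending. Around a regular point, we obtain one by lowering the coordinate $f$ with a cut-off. Around a critical point, we obtain one by shrinking the coordinate $y$ with a cut-off, so that $y$ becomes zero near the point.

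The level $\{f=t\}$ is compact, so we can cover it by finitely many such neighbourhoods and compose the homotopies, starting with those at critical points. If $t$ is a regular value, the composition takes $N_{t+\delta}$ into $N_{t-\delta}$ for small $\delta$. The inclusions between sublevel sets near $t$ are then homotopy equivalences. By passing to direct limits, $H_*(N_t)\to H_*(N_{t'})$ is an isomorphism whenever $[t,t')$ contains no critical value, including for $t'=\infty$.

If $t$ is a critical value, let $N_t^+$ be the union of $N_t$ and the critical points at level $t$. The composition preserves $N_t^+$ and takes $N_{t+\delta}$ into it for small $\delta$. So $N_t^+\subset N_{t+\delta}$ is a homotopy equivalence. In a Morse chart, $\{|y|<|x|\}$ has the homotopy type of $S^{j-1}$, and it becomes contractible when the origin is added. By excision, $H_*(N_t^+,N_t;\Q)$ has one generator of degree $j$ for each critical point of index $j$ at level $t$. The exact sequences of these pairs give both assertions.
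\end{proof}

\end{document}
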